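\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{theosn}{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[de]{Remark}
\newtheorem{ex}[de]{Example}
\newtheorem{nota}[de]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Po}{Poin}
\DeclareMathOperator{\Ext}{Ext}
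\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\title[A short proof of the generalized Solomon-Terao formula]{A short proof of the generalized Solomon-Terao formula for subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pol proved that the characteristic polynomial of a central equidimensional subspace arrangement can be read from the Hilbert-Poincar\'e series of its modules of multi-residues, provided that a numerical condition holds along the intersection lattice, and that line arrangements always satisfy this condition. We give a short proof of both statements. One inclusion-exclusion over subarrangements shows that the Solomon-Terao function is a polynomial and gives its specialization at the same time. The case of lines follows from one exact sequence attached to the Euler vector field.
\end{abstract}

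\maketitle

\section{Introduction}

Many counting problems about the complement of a subspace arrangement are solved by its characteristic polynomial (see \cite{Bjo94} and \cite{Ath96}). This polynomial is defined from the intersection lattice. For hyperplanes, Solomon and Terao discovered that it can also be recovered from the Hilbert-Poincar\'e series of the logarithmic modules (see \cite{ST87} and \cite[Theorem 4.136]{OT92}). In \cite{Pol18}, Pol extended their formula to higher codimension by means of the multi-logarithmic forms and multi-residues of Aleksandrov and Tsikh (see \cite{AT01} and \cite{Ale14}).

\medskip

Our aim is to give a short and self-contained proof of Pol's theorem.

\medskip

Let $\sX$ be a finite set of linear subspaces of codimension $k\geqslant 1$ in $V=\C^\ell$, and let $\cR^q_\sX$ be its modules of multi-residues (see definition~\ref{de:res}). To a finite sequence $M^\bullet$ of finitely generated graded modules over $S=\C[x_1,\ldots,x_\ell]$ one attaches the function
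$$\Psi(M^\bullet,x,t)=\sum_q \Po(M^q,x)\,(t(1-x)-1)^q,$$
where $\Po(M,x)=\sum_p(\dim_\C M_p)x^p$. For $Y$ in the intersection lattice $L(\sX)$, we write $\sX_Y$ for the set of members of $\sX$ containing $Y$. We prove the following (see proposition~\ref{prop:dec}, theorem~\ref{theo:main} and corollary~\ref{cor:lines}):

\begin{theosn}[Pol]
The function $\Psi(\cR_\sX^\bullet,x,t)$ lies in $\Z[x,x^{-1},t]$. Suppose that $\Psi(\cR^\bullet_{\sX_Y},1,1)=1$ for every $Y\in L(\sX)$ other than $V$. Then
$$\chi(\sX_Y,t)=t^\ell-\Psi(\cR_{\sX_Y}^\bullet,1,t)\qquad\text{for every } Y\in L(\sX).$$
Every line arrangement satisfies the hypothesis, and hence the formula.
\end{theosn}

The only earlier proof that we know for $k\geqslant 2$ is that of \cite{Pol18}, which follows the plan of \cite{ST87} and \cite{OT92}. Polynomiality is proved first, from the complex defined by a generic $1$-form and the action of logarithmic vector fields on it. Four properties characterizing $\chi$ are then checked, one of them with the Solomon-Terao theorem on the poles of local functors (see also \cite{Yuz91}). For lines, generators of $\cR^0_\sX$ are obtained from results on quasi-homogeneous complete intersection curves and their sets of values. For hyperplanes there is also a geometric proof, under a tameness assumption \cite{DGS12}.

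We keep two ideas from this plan: an arrangement splits off the intersection of its members, and adding a subspace changes nothing away from that subspace. Our observation is that these two facts suffice, if they are combined before setting $x=1$. They write $\Psi$ as a sum of terms $t^{\dim Z}P(x)(t(1-x)-1)^q$ with $Z\in L(\sX)$ and $P$ a Laurent polynomial. This gives polynomiality, and the hypothesis of the theorem becomes the recursion defining the M\"obius function. Generic forms, logarithmic vector fields, the theorem on local functors and the theory of curve singularities are no longer needed. We quote only textbook properties of $\Ext$.

\medskip

In section~\ref{sec:def} we define the multi-residues and identify them with $\Ext$ modules of K\"ahler forms. This description is known (see \cite{Bar78}, \cite[\S 10]{Ale14} and \cite[Remark 2.14]{Pol18}), and we include a proof.

\smallskip

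Section~\ref{sec:psi} contains the decomposition of $\Psi$. The complex in lemma~\ref{lem:cube} is modelled on Sidman's complexes of ideals \cite[Chapter IV]{Sid02}. Derksen used these complexes, together with the passage to a quotient space, to compute Hilbert series of ideals of subspace arrangements \cite[\S 6]{Der07}. At $x=1$, our decomposition is the analogue of the local-global formula of Abe, Terao and Wakefield for multiarrangements \cite[Theorem 3.3]{ATW07}, whose proof takes polynomiality and the theorem on local functors as inputs.

\smallskip

We deduce the formula in section~\ref{sec:main}. In section~\ref{sec:ex} we treat line arrangements, and we recover by hand the counterexample that Pol found in dimension two with a computer calculation.

\section{Definitions}
\label{sec:def}

By an \emph{arrangement} we mean a finite, possibly empty, set $\sX$ of linear subspaces of $V$ of a fixed codimension $k\geqslant1$. We put $n=\ell-k$. The ideal of the union of these subspaces is $\cI_\sX$, so that $\cI_\emptyset=S$, and $\cO_\sX=S/\cI_\sX$. The module $\Omega^p$ of polynomial $p$-forms on $V$ is graded by $\deg x_i=1$ and $\deg \dd x_i=0$. It is zero unless $0\leqslant p\leqslant \ell$. Shifts are defined by $M(a)_p=M_{a+p}$.

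\subsection{Multi-logarithmic forms and multi-residues}

Let $\sC\supseteq\sX$ be a reduced complete intersection arrangement, that is, an arrangement whose ideal $\cI_\sC$ is generated by a homogeneous regular sequence $(h_1,\ldots,h_k)$. Put $h=h_1\cdots h_k$, $d_j=\deg h_j$ and $d=\deg h$. The multi-logarithmic $p$-forms are the elements of
$$\Omega^p(\log\sX/\sC)=\left\{\omega\in\tfrac1h\Omega^p\ ;\ \cI_\sX\, h\omega\subseteq\cI_\sC\Omega^p\ \text{ and }\ \dd\cI_\sX\wedge h\omega\subseteq\cI_\sC\Omega^{p+1}\right\}.$$

Take $\omega\in\Omega^{q+k}(\log\sX/\sC)$. By the first condition, the coefficients of $h\omega$ vanish on the members of $\sC\setminus\sX$. At the generic point of a member $X$ of $\sX$, the $\dd h_j$ form a basis of the conormal space, and the second condition gives $\dd h_j\wedge h\omega=0$ for all $j$. Hence we can write
$$h\omega=\dd h_1\wedge\dots\wedge\dd h_k\wedge\rho_X\quad\text{in }\Omega^{q+k}\otimes_S\C(X).$$
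The pull-back of $\rho_X$ to $X$ is a well defined rational $q$-form. It is zero exactly when the coefficients of $h\omega$ vanish on $X$.

\begin{de}
\label{de:res}
The multi-residue of $\omega$ is the family of these rational forms, indexed by $X\in\sX$. The $S$-module of all multi-residues of elements of $\Omega^{q+k}(\log\sX/\sC)$ is denoted by $\cR^q_\sX$.
\end{de}

This is \cite[Definition 2.11]{Pol18}, read on each component. Taking the multi-residue raises degrees by $d-(d-k)=k$. Since $\cI_\sC$ is radical, we get for all $q\in\Z$ an exact sequence of graded modules
\begin{equation}
\label{eq:res}
0\to\tfrac1h\cI_\sC\Omega^{q+k}\to\Omega^{q+k}(\log\sX/\sC)\to\cR^q_\sX(k)\to0.
\end{equation}

\subsection{Multi-residues as Ext modules}

Let $N$ be a finitely generated graded $S$-module. The modules $\Ext^j_S(N,S)$ commute with localization and with adjoining a variable. We also use the following standard facts (see \cite[\S\S 1.2, 1.3 and 2.1]{BH93}).
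\begin{itemize}
\item[(E1)] (Rees's lemma) If a homogeneous regular sequence $(f_1,\ldots,f_r)$ annihilates $N$, then
$$\Ext^r_S(N,S)\simeq\Hom_S\big(N,S/\langle f_1,\ldots,f_r\rangle\big)(\deg f_1+\dots+\deg f_r).$$
For instance, $\Ext^\ell_S(\C,S)\simeq\C(\ell)$.
\item[(E2)] $\Ext^j_S(N,S)=0$ if $j$ is less than the codimension of the support of $N$, or if $j>\ell-\depth N$.
\end{itemize}

\begin{nota}
We write $D(N)=\Ext^k_S(N,S(-k))$. The module of K\"ahler $p$-forms of $\sX$ is
$$\Omega^p_\sX=\Omega^p/(\cI_\sX\Omega^p+\dd\cI_\sX\wedge\Omega^{p-1}).$$
\end{nota}

\begin{prop}
\label{prop:ext}
For all $q\in\Z$, there is an isomorphism of graded modules $\cR^q_\sX\simeq D(\Omega^{n-q}_\sX)$.
\end{prop}

\begin{proof}
The exterior product $\Omega^p\times\Omega^{\ell-p}\to\Omega^\ell\simeq S$ is a perfect pairing of free modules for every $p$. So the map $\omega\mapsto(\beta\mapsto h\omega\wedge\beta)$ induces an isomorphism
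$$\tfrac1h\Omega^{q+k}\big/\tfrac1h\cI_\sC\Omega^{q+k}\simeq\Hom_S(\Omega^{n-q},\cO_\sC)(d).$$
For the same reason, the two conditions defining $\Omega^{q+k}(\log\sX/\sC)$ say exactly that the homomorphism attached to $\omega$ vanishes on $\cI_\sX\Omega^{n-q}$ and on $\dd\cI_\sX\wedge\Omega^{n-q-1}$. By \eqref{eq:res} and (E1), we obtain
\[\cR^q_\sX(k)\simeq\Hom_S(\Omega^{n-q}_\sX,\cO_\sC)(d)\simeq\Ext^k_S(\Omega^{n-q}_\sX,S).\qedhere\]
\end{proof}

From now on, $\cR^q_\sX$ stands for $D(\Omega^{n-q}_\sX)$. This finitely generated graded module makes sense for every arrangement and does not involve $\sC$, so we never have to construct a complete intersection. It vanishes if $\sX=\emptyset$ or $q>n$. It also vanishes if $q<0$, by (E2), because $\Omega_\sX^{n-q}$ is then supported on the singular locus.

\subsection{Characteristic polynomial}

The lattice $L(\sX)$ consists of the intersections $\bigcap\sB$ of the subsets $\sB\subseteq\sX$, ordered by reverse inclusion. Its least element is $V=\bigcap\emptyset$.

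\begin{de}
The M\"obius function $\mu:L(\sX)\to\Z$ is the unique function such that
\begin{equation}
\label{eq:mu}
\mu(V)=1\qquad\text{and}\qquad\sum_{Z\leqslant Y}\mu(Z)=0\quad\text{for all }Y\neq V.
\end{equation}
The characteristic polynomial is $\chi(\sX,t)=\sum_{Z\in L(\sX)}\mu(Z)t^{\dim Z}$.
\end{de}

For $Y\in L(\sX)$, the lattice of $\sX_Y=\{X\in\sX\ ;\ Y\subseteq X\}$ is the interval $[V,Y]$. Therefore
\begin{equation}
\label{eq:chi}
\chi(\sX_Y,t)=\sum_{Z\leqslant Y}\mu(Z)t^{\dim Z}.
\end{equation}

\section{Properties of the \texorpdfstring{$\Psi$}{Psi}-function of multi-residues}
\label{sec:psi}

In this section we split the $\Psi$-function into polynomial contributions, one for each subarrangement.

\begin{nota}
We put $u=t(1-x)-1$ and, for an arrangement $\sA$,
$$\Psi_\sA(x,t)=\Psi(\cR^\bullet_\sA,x,t)=\sum_q\Po(\cR^q_\sA,x)\,u^q.$$
\end{nota}

\subsection{Products and alternating sums}

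\begin{lem}
\label{lem:prod}
Let $Z$ be a linear subspace contained in every member of an arrangement $\sA$, and let $\sA/Z=\{X/Z\ ;\ X\in\sA\}$ be the induced arrangement in $V/Z$. Then $\Psi_\sA=t^{\dim Z}\,\Psi_{\sA/Z}$.
\end{lem}

\begin{proof}
By induction we may suppose that $\dim Z=1$. Put $\sA'=\sA/Z$ and write $S=S'[y]$, where $S'$ is the coordinate ring of $V/Z$. Then $\cI_\sA=\cI_{\sA'}S$. Separating the terms without and with $\dd y$ gives $\Omega^p_\sA\simeq(\Omega^p_{\sA'}\oplus\Omega^{p-1}_{\sA'})\otimes_{S'}S$. The members of $\sA'$ have codimension $k$ and dimension $n-1$, so applying $D$ with $p=n-q$ gives
$$\cR^q_\sA\simeq(\cR^{q-1}_{\sA'}\oplus\cR^q_{\sA'})\otimes_{S'}S.$$
Hence $\Psi_\sA=\frac{u+1}{1-x}\,\Psi_{\sA'}=t\,\Psi_{\sA'}$.
\end{proof}

\begin{lem}
\label{lem:cube}
Let $\sB=\{X_1,\ldots,X_r\}$ be an arrangement with $\bigcap\sB=\{0\}$. Then for every $q$,
$$\sum_{\sA\subseteq\sB}(-1)^{|\sA|}\Po(\cR^q_\sA,x)\in\Z[x,x^{-1}].$$
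\end{lem}

\begin{proof}
For $\sA\subseteq\sB$ and $X_i\notin\sA$, applying $D$ to the quotient map $\Omega^{n-q}_{\sA\cup\{X_i\}}\to\Omega^{n-q}_\sA$ gives a map $\varphi_i:\cR^q_\sA\to\cR^q_{\sA\cup\{X_i\}}$ of degree zero. These maps form a commutative cube. Let $K^\bullet$ be its total complex: $K^j=\bigoplus_{|\sA|=j}\cR^q_\sA$, and the differential on $\cR^q_\sA$ is
$$\sum_{X_i\notin\sA}(-1)^{|\{m<i\ ;\ X_m\in\sA\}|}\,\varphi_i.$$

Let $v\in V\setminus\{0\}$, and choose $i$ such that $v\notin X_i$. For every $\sA$, the varieties defined by $\sA$ and $\sA\cup\{X_i\}$ coincide near $v$, and so do their K\"ahler forms. Thus, for this $i$, all the maps $\varphi_i$ become isomorphisms after localization at $v$. Up to signs and a shift, $K^\bullet$ is the mapping cone of the morphism $\varphi_i$ from the face $\{X_i\notin\sA\}$ of the cube to the face $\{X_i\in\sA\}$. Its localization at $v$ is therefore exact.

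So the finitely generated graded modules $H^j(K^\bullet)$ are supported at the origin, and have finite dimension over $\C$. The sum in the statement equals $\sum_j(-1)^j\Po(H^j(K^\bullet),x)$, which is a Laurent polynomial.
\end{proof}

\subsection{Decomposition}

\begin{prop}
\label{prop:dec}
For every arrangement $\sX$ we have $\Psi_\sX\in\Z[x,x^{-1},t]$. Moreover, there is a function $\nu:L(\sX)\to\Z$ with $\nu(V)=1$ such that for all $Y\in L(\sX)$,
\begin{equation}
\label{eq:nu}
t^\ell-\Psi_{\sX_Y}(1,t)=\sum_{Z\leqslant Y}\nu(Z)\,t^{\dim Z}.
\end{equation}
\end{prop}

\begin{proof}
For $\sB\subseteq\sX$, put $\Delta_\sB=\sum_{\sA\subseteq\sB}(-1)^{|\sB|-|\sA|}\Psi_\sA$. Since $\Delta_\emptyset=\Psi_\emptyset=0$, inclusion-exclusion gives
\begin{equation}
\label{eq:incl}
\Psi_\sA=\sum_{\emptyset\neq\sB\subseteq\sA}\Delta_\sB\qquad\text{for all }\sA\subseteq\sX.
\end{equation}
Let $\sB\neq\emptyset$ and $Z=\bigcap\sB$. We apply lemma~\ref{lem:prod}, with this same $Z$, to every $\sA\subseteq\sB$:
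$$\Delta_\sB=t^{\dim Z}\sum_qP_q(x)\,u^q,\qquad\text{where }\ P_q(x)=\sum_{\sA\subseteq\sB}(-1)^{|\sB|-|\sA|}\Po(\cR^q_{\sA/Z},x).$$
By lemma~\ref{lem:cube} for the arrangement $\sB/Z$, each $P_q$ lies in $\Z[x,x^{-1}]$. Hence $\Delta_\sB\in\Z[x,x^{-1},t]$, and \eqref{eq:incl} proves the first assertion.

At $x=1$ we have $u=-1$, so $\Delta_\sB(1,t)=c_\sB\,t^{\dim Z}$ with $c_\sB=\sum_q(-1)^qP_q(1)\in\Z$. Define
$$\nu(V)=1\qquad\text{and}\qquad\nu(Z)=-\sum_{\sB\subseteq\sX,\ \bigcap\sB=Z}c_\sB\quad\text{for }Z\neq V.$$
We have $\sB\subseteq\sX_Y$ if and only if $\bigcap\sB\leqslant Y$. So \eqref{eq:nu} is \eqref{eq:incl} for $\sA=\sX_Y$ and $x=1$.
\end{proof}

\section{The generalized Solomon-Terao formula}
\label{sec:main}

\subsection{Statement of the theorem}

We state the result in its complete form, which includes the modules of multi-logarithmic forms.

\begin{theo}[{\cite[Theorem 4.2]{Pol18}}]
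\label{theo:main}
Let $\sX$ be an arrangement of codimension $k$ in $V=\C^\ell$ such that $\Psi(\cR^\bullet_{\sX_Y},1,1)=1$ for every $Y\in L(\sX)\setminus\{V\}$. Then for every $Y\in L(\sX)$,
\begin{equation}
\label{eq:main}
\chi(\sX_Y,t)=t^\ell-\Psi(\cR^\bullet_{\sX_Y},1,t).
\end{equation}
For any reduced complete intersection arrangement $\sC\supseteq\sX$, the term $t^\ell$ equals $\Psi(\frac1h\cI_\sC\Omega^\bullet,1,t)$, and when $k$ is odd we have $\chi(\sX_Y,t)=\Psi(\Omega^\bullet(\log\sX_Y/\sC),1,t)$.
\end{theo}

\subsection{Proof of the theorem}

Set $t=1$ in \eqref{eq:nu}. The hypothesis gives $\sum_{Z\leqslant Y}\nu(Z)=0$ for all $Y\neq V$, and we know that $\nu(V)=1$. By \eqref{eq:mu}, it follows that $\nu=\mu$. Comparing \eqref{eq:nu} with \eqref{eq:chi} proves \eqref{eq:main}.

Now let $\sC$ be given. Since $(h_1,\ldots,h_k)$ is a regular sequence, $\Po(\cO_\sC,x)=(1-x)^{-\ell}\prod_j(1-x^{d_j})$. Since $\Omega^p$ is free of rank $\binom{\ell}{p}$ and $\sum_p\binom{\ell}{p}u^p=t^\ell(1-x)^\ell$, we get
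$$\Psi(\tfrac1h\cI_\sC\Omega^\bullet,x,t)=t^\ell x^{-d}\Big(1-\prod_{j=1}^k(1-x^{d_j})\Big),$$
whose value at $x=1$ is $t^\ell$. By \eqref{eq:res}, adding $x^{-k}u^k\Psi_{\sX_Y}$ to this function gives $\Psi(\Omega^\bullet(\log\sX_Y/\sC),x,t)$. Thus, whether or not the hypothesis holds,
\begin{equation}
\label{eq:log}
\Psi(\Omega^\bullet(\log\sX_Y/\sC),1,t)=t^\ell+(-1)^k\,\Psi_{\sX_Y}(1,t).
\end{equation}
For odd $k$ this is the right-hand side of \eqref{eq:main}. \qed

\begin{remar}
Let $\sA$ be a nonempty hyperplane arrangement, and let $\alpha$ be an equation of one of its members. The complex $(\Omega^\bullet(\log\sA),\frac{\dd\alpha}{\alpha}\wedge)$ is exact, so $\Psi(\Omega^\bullet(\log\sA),x,1)=0$ (see \cite[Proposition 4.132]{OT92}). By \eqref{eq:log} with $\sC=\sA$, this gives $\Psi_\sA(1,1)=1$. The argument above therefore also proves the classical Solomon-Terao formula without a generic $1$-form.
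\end{remar}

\section{Examples}
\label{sec:ex}

We now check the hypothesis of theorem~\ref{theo:main} for lines, and show how it can fail in higher dimension.

\subsection{Line arrangements}

\begin{cor}[{\cite[Corollary 5.1]{Pol18}}]
\label{cor:lines}
Every nonempty line arrangement $\sX$ in $\C^\ell$, $\ell\geqslant2$, satisfies $\Psi(\cR^\bullet_\sX,x,1)=1$. Consequently, formula \eqref{eq:main} holds for all line arrangements.
\end{cor}

\begin{proof}
Here $k=\ell-1$, $\cR^0_\sX=D(\Omega^1_\sX)$ and $\cR^1_\sX=D(\cO_\sX)$. Let $\fm$ be the homogeneous maximal ideal of $\cO_\sX$. Since $\cI_\sX$ is homogeneous, contraction with the Euler vector field defines a graded surjection
$$\Omega^1_\sX(-1)\to\fm,\qquad\dd x_i\mapsto x_i.$$
Away from the origin the lines are disjoint, and on a line with linear coordinate $z$ this map is $\dd z\mapsto z$, which is injective. Its kernel $T$ is therefore supported at the origin. By (E2) we have $\Ext^{k-1}_S(T,S)=\Ext^k_S(T,S)=0$, so $D(\fm)\simeq D(\Omega^1_\sX(-1))=\cR^0_\sX(1)$.

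Next, (E2) gives $\Ext^k_S(\C,S)=0$. It also gives $\Ext^\ell_S(\cO_\sX,S)=0$, since a general linear form is not a zero divisor in $\cO_\sX$. By (E1), $\Ext^\ell_S(\C,S(-k))\simeq\C(1)$. The long exact sequence of $\Ext^\bullet_S(-,S(-k))$ for $0\to\fm\to\cO_\sX\to\C\to0$ thus contains
$$0\to\cR^1_\sX\to\cR^0_\sX(1)\to\C(1)\to0.$$
Hence $\Po(\cR^0_\sX,x)-x\Po(\cR^1_\sX,x)=1$. The left-hand side is $\Psi_\sX(x,1)$, because $u=-x$ at $t=1$.

For $Y\neq V$, the arrangement $\sX_Y$ is again a nonempty line arrangement, so theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Subspaces of higher dimension}

\begin{ex}
Let $\sX$ consist of $s\geqslant2$ subspaces of dimension $n\geqslant2$, any two of which meet only at the origin. The kernel and the cokernel of $\Omega^p_\sX\to\bigoplus_{X\in\sX}\Omega^p_{\{X\}}$ are supported at the origin. This time $k+1<\ell$, so by (E2) the functor $D$ turns this map into an isomorphism. The arrangement consisting of the origin of $\C^k$ has $\Psi=1$ by (E1), so lemma~\ref{lem:prod} gives $\Psi_{\{X\}}=t^n$. Therefore
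$$t^\ell-\Psi(\cR^\bullet_\sX,x,t)=t^\ell-st^n,\qquad\text{whereas}\qquad\chi(\sX,t)=t^\ell-st^n+s-1.$$
For two planes in $\C^4$, this agrees with the values computed with \textsc{Singular} in \cite[Example 5.5]{Pol18}.
\end{ex}

\end{document}
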